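\documentclass[10pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\hsc}{\dot H^{s_c}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Radial mass-subcritical NLS at critical regularity]{Global solutions of the radial defocusing mass-subcritical NLS at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing NLS with nonlinearity $|u|^pu$ for $d\geq3$ and $\frac4{d+1}<p<\frac4d$. We prove that every radial datum in the critical Sobolev space, which has negative order, generates a global solution. This solution scatters unless its critical norm tends to infinity. We also bound the scattering norm explicitly in terms of the critical norm.
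\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\begin{cases}(i\partial_t+\Delta)u=|u|^pu,\\ u(0)=u_0\in\hsc(\R^d),\end{cases}\qquad s_c:=\tfrac d2-\tfrac2p,
\end{equation}
for a function $u:\R\times\R^d\to\C$. The rescaling
\begin{equation}\label{scaling}
u^K(t,x):=K^{-\frac2p}u(K^{-2}t,K^{-1}x)
\end{equation}
maps solutions to solutions and preserves the $\hsc$ norm. We work in the mass-subcritical regime $s_c<0$, where typical data have infinite mass and energy.

For general data, the equation is ill-posed below $L^2$; see \cite{CCT}. For radial data, \eqref{nls} is locally well-posed \cite{Hidano,GuoWang,KMMV} when
\begin{equation}\label{range}
d\geq3\quad\text{and}\quad\tfrac4{d+1}<p<\tfrac4d,\qquad\text{that is,}\quad-\tfrac12<s_c<0.
\end{equation}
Killip, Masaki, Murphy, and Visan \cite{KMMV} proved that a radial solution which stays bounded in $\hsc$ on its whole lifespan is global and scatters, provided $p_0(d)<p<\frac4d$. Here $p_0(d)>\frac4{d+1}$ for $3\leq d\leq8$, and $p_0(d)=\frac4{d+1}$ for $d\geq9$. For instance, $p_0(3)\approx1.237$.

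Our main result covers all of \eqref{range} and requires no a priori bound for global existence. For scattering, it requires a bound only along one sequence of times.

\begin{theorem}\label{T:main}
Assume \eqref{range}. Let $u_0\in\hsc(\R^d)$ be radial and let $u$ be the maximal-lifespan solution to \eqref{nls}.

\noindent{\rm(i)} The solution $u$ is global and is bounded in the inhomogeneous space $H^{s_c}$, uniformly in time. There exist $u_\pm\in H^{s_c}$ such that for every $K\in2^\Z$,
\begin{equation}\label{radiation}
\lim_{t\to\pm\infty}\bigl\|P_{>K}\bigl(u(t)-e^{it\Delta}u_\pm\bigr)\bigr\|_{\hsc}=0.
\end{equation}

\noindent{\rm(ii)} If $\liminf_{t\to\infty}\|u(t)\|_{\hsc}<\infty$, then $u$ scatters forward in time, that is, $e^{-it\Delta}u(t)$ converges in $\hsc$ as $t\to\infty$. The same holds backward in time.
\end{theorem}

\begin{remark}
Solutions are understood as in Definition~\ref{D:solution}, and $P_{>K}$ is a Littlewood--Paley projection. If $p<\frac4{d+1}$, the free flow is not even bounded from radial $\hsc$ into $L^1_{\rm loc}(\R\times\R^d)$; see Remark~\ref{R:sharp}. We do not treat the endpoint $p=\frac4{d+1}$.
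\end{remark}

The closest predecessor of part (i) is due to Beceanu, Deng, Soffer, and Wu \cite{BDSW}. They proved global existence for radial $\hsc$ data with compact support, when $d\geq4$ and $p$ is close to $\frac4d$; their result also covers the focusing equation. In the smaller critical space $L^2(|x|^{2|s_c|}dx)$, conditional scattering was proved in \cite{KMMV0}, and global existence for radial data with $(d,p)=(3,1)$ in \cite{ShenWu}; see also \cite{GSWY}. For the cubic equation on $\R^3$, unconditional results are known at all regularities strictly above the critical one \cite{Dodson,SuZhao}. Part (ii) is an analogue of a theorem of Duyckaerts and Roy \cite{DR} for supercritical wave equations.

We deduce part (ii) from a criterion that involves only the lowest frequencies.

\begin{theorem}\label{T:criterion}
Assume \eqref{range}. There exists $\eta_*=\eta_*(d,p)>0$ with the following property. Let $u$ be as in Theorem~\ref{T:main} and set
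\[
\mu(K):=\liminf_{t\to\infty}\|\widehat u(t)\|_{L^2(|\xi|\leq K)},\qquad K\in2^\Z.
\]
If $\limsup_{K\to0}K^{s_c}\mu(K)<\eta_*$, then $u$ scatters forward in time in $\hsc$. In particular, this happens if $\liminf_{t\to\infty}\|u(t)\|_{\dot B^{s_c}_{2,r}}<\infty$ for some $2\leq r<\infty$.
\end{theorem}

The space-time bounds in \cite{KMMV} come from a compactness argument and are not explicit. Our last result gives explicit ones. The scattering norm $S(I)$ is defined in Section~\ref{S:FS}.

\begin{theorem}\label{T:quant}
Assume \eqref{range}. There exist $C,c>0$, depending only on $d$ and $p$, such that the following hold for every $u$ as in Theorem~\ref{T:main}.

\noindent{\rm(i)} If $\|u(t)\|_{\hsc}\leq A$ for all $t$ in an interval $I$, then $\|u\|_{S(I)}\leq CAe^{CA^2}$.

\noindent{\rm(ii)} If $u$ does not scatter forward in time, then for all sufficiently large $T$,
\[
\sup_{0\leq t\leq T}\|u(t)\|_{\hsc}\geq c\sqrt{\log\log T}.
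\]
\end{theorem}

It is natural to conjecture that every radial solution scatters. We do not prove this. Our results show that a counterexample would be global, would scatter above every fixed frequency, and would accumulate a definite amount of critical norm at arbitrarily low frequencies.

The proofs use no concentration compactness. After rescaling, any datum is small in the inhomogeneous space $H^{s_c}$, and we show that this smallness persists for all time. To do so, we close a single bootstrap for three quantities: the mass of the low frequencies, a Morawetz norm of the low frequencies, and Strichartz norms of the high frequencies. To prove scattering, we run the same bootstrap backward from a very late time, with the frequency cutoff tending to zero.

Several ideas are borrowed. Coupling a low-frequency Morawetz inequality to weighted estimates for the high frequencies is due to Tao, Visan, and Zhang \cite{TVZ}, who applied it to almost periodic solutions of the mass-critical equation; we use their weight. Almost conservation laws go back to \cite{CKSTT}, and one for the mass appears in \cite{BDSW}. Dodson \cite{Dodson} combined them with local smoothing and radial decay on long time intervals. The nested intervals behind Theorem~\ref{T:quant} follow the pattern of Bourgain \cite{Bourgain} and Tao \cite{Tao}; see \cite{Bulut} for related slow-growth criteria.

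Section~\ref{S:notation} contains the linear estimates and the local theory. The bootstrap is carried out in Section~\ref{S:AC}. We prove global existence in Section~\ref{S:GE}, the scattering statements in Section~\ref{S:scatter}, and Theorem~\ref{T:quant} in Section~\ref{S:quant}.

\section{Notation and useful lemmas}\label{S:notation}

We assume \eqref{range} throughout and write
\[
\sigma:=|s_c|=\tfrac2p-\tfrac d2\in(0,\tfrac12),\qquad F(z):=|z|^pz,\qquad\jx:=(1+|x|^2)^{\frac12}.
\]
Note that \eqref{range} implies $(d-1)p>2$. Implicit constants depend only on $d$ and $p$, unless a subscript says otherwise. The letters $K,M,R$ range over $2^\Z$, and $r'$ is the exponent dual to $r$. The Fourier transform is unitary.

\subsection{Harmonic analysis tools}

Fix a smooth radial function $0\leq\varphi\leq1$ that equals $1$ on $\{|\xi|\leq1\}$ and vanishes on $\{|\xi|\geq2\}$. Let $P_{\leq K}$ be the multiplier with symbol $\varphi(\xi/K)$, and put $P_{>K}=1-P_{\leq K}$ and $P_K=P_{\leq K}-P_{\leq K/2}$. We abbreviate $f_{\leq K}=P_{\leq K}f$, and so on. Observe that $P_{>K}P_{\leq K/2}=0$.

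Suppose that $\jx^mk\in L^1$ for all $m$. Since $\jx^b\lesssim_b\langle x-y\rangle^{|b|}\langle y\rangle^b$, convolution with $k$ or $|k|$ is bounded on $\jx^bL^r$ for all $b\in\R$ and $1\leq r\leq\infty$. The kernels of $P_{\leq K}$ and $\Delta^{-1}\partial_jP_{>K}$ are of this type, the latter by summing its dyadic pieces. In particular,
\begin{equation}\label{WB}
\|\jx^bP_{>K}f\|_{L^2}\lesssim_{K,b}\|\jx^b\nabla f\|_{L^2}.
\end{equation}

For radial $f$ we have
\begin{equation}\label{bessel}
e^{it\Delta}f(x)=\int_0^\infty e^{-itk^2}j(k|x|)\widehat f(k)k^{d-1}\,dk,\qquad j(z)=z^{1-\frac d2}J_{\frac d2-1}(z),
\end{equation}
where $|j(z)|+|j'(z)|\lesssim\langle z\rangle^{-\frac{d-1}2}$. Setting $t=0$ and using Cauchy--Schwarz gives the following.

\begin{lemma}[Radial Bernstein]\label{L:RB}
If $f$ is radial and $\widehat f$ is supported in $\{|\xi|\leq4\}$, then $|f(x)|+|\nabla f(x)|\lesssim\jx^{-\frac{d-1}2}\|f\|_{L^2}$.
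\end{lemma}

\subsection{Radial Strichartz estimates}

The case $a=r$ of the next lemma is \cite[Theorem~2.1]{Hidano}. We include the short proof.

\begin{lemma}\label{L:RS}
Let $2\leq a,r<\infty$, $-\frac dr<b<\frac{d-1}2-\frac dr$, and $s=\frac d2-\frac dr-\frac2a-b$. For radial $f$,
\[
\||x|^be^{it\Delta}f\|_{L^r_xL^a_t(\R^d\times\R)}\lesssim_{a,r,b}\|f\|_{\dot H^s}.
\]
\end{lemma}

\begin{proof}
By \eqref{bessel}, the embedding $\dot H^{\frac12-\frac1a}(\R)\subset L^a(\R)$, and Plancherel in $t$,
\[
\|e^{it\Delta}f(x)\|_{L^a_t}^2\lesssim\int_0^\infty|j(k|x|)|^2|\widehat f(k)|^2k^{2d-1-\frac4a}\,dk.
\]
The conditions on $b$ give $\||x|^bj(k|x|)\|_{L^r_x}=Ck^{-b-\frac dr}$ with $C<\infty$. Now apply Minkowski's inequality in $L_x^{r/2}$.
\end{proof}

\begin{remark}\label{R:sharp}
Let $\widehat{f^K}(\xi)=\chi(|\xi|^2-K^2)$, where $\chi\geq0$ is a bump function and $K$ is large. By \eqref{bessel}, on $[0,1]\times\{1<|x|<2\}$ the function $|e^{it\Delta}f^K|$ equals a constant times $K^{d-2}\bigl[|\widehat\chi(t)j(K|x|)|+O(K^{-\frac{d+1}2})\bigr]$. Its $L^1$ norm there is thus comparable to $K^{\frac{d-3}2}$, while $\|f^K\|_{\dot H^s}\sim K^{s+\frac{d-2}2}$. The ratio is unbounded when $s<-\frac12$.
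\end{remark}

\subsection{Function spaces}\label{S:FS}

Fix $q$ such that
\begin{equation}\label{q}
\max\bigl\{\tfrac1{p+1},\ \tfrac12+\sigma,\ \tfrac4{p(d+2)}\bigr\}<\tfrac2q<\min\bigl\{1,\ \tfrac1{p+1}(\tfrac32+\sigma)\bigr\}.
\end{equation}
Only two of the six comparisons needed for this are not immediate. The inequality $(p+1)(\frac12+\sigma)<\frac32+\sigma$ is equivalent to $(d-1)p>2$. Also, $\frac{4(p+1)}p=4+d+2\sigma<(d+2)(\frac32+\sigma)$. Set
\[
\alpha:=\tfrac2p-\tfrac{d+2}q,\qquad\beta:=(p+1)\alpha,\qquad\rho:=\tfrac q{p+1}.
\]
Then $-\beta=\frac d2-\frac{d+2}{\rho'}-\sigma$, and \eqref{q} implies
\[
1<\rho<2<q,\qquad-\tfrac dq<\alpha<\min\{0,\tfrac{d-1}2-\tfrac dq\},\qquad0<-\beta<\tfrac{d-1}2-\tfrac d{\rho'}.
\]
We may therefore fix $\delta>0$ so small that
\begin{gather}
\sigma+2\delta<\tfrac12,\qquad1+2\delta<\tfrac{(d-1)p}2,\label{d1}\\
-\tfrac dq<\alpha-\delta,\qquad\alpha+\delta+\tfrac{d+2\delta}q<\tfrac{d-1}2,\label{d2}\\
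0<-\beta-\delta,\qquad-\beta+\delta+\tfrac{d+2\delta}{\rho'}<\tfrac{d-1}2.\label{d3}
\end{gather}
When $p>1$, we impose one more smallness condition on $\delta$, namely \eqref{d4} below.

Let $\Omega_R=\{R\leq|x|<2R\}$. For an interval $I$ and $1\leq r\leq\infty$, define
\begin{align*}
\|u\|_{S_r(I)}&:=\bigl\|\,\||x|^\alpha u\|_{L^q(I\times\Omega_R)}\bigr\|_{\ell^r_R},&\|u\|_{X(I)}&:=\|\jx^{-\frac12-\delta}u\|_{L^2(I\times\R^d)},\\
\|G\|_{N_r(I)}&:=\bigl\|\,\||x|^\beta G\|_{L^\rho(I\times\Omega_R)}\bigr\|_{\ell^r_R},&\|G\|_{X^*(I)}&:=\|\jx^{\frac12+\delta}G\|_{L^2(I\times\R^d)}.
\end{align*}
We write $S=S_q$ and $N=N_\rho$. Thus $\|u\|_{S(I)}=\||x|^\alpha u\|_{L^q(I\times\R^d)}$ is the scattering norm of \cite{KMMV}. The $S_r$ norms are invariant under \eqref{scaling} for dyadic $K$. Clearly,
\begin{equation}\label{holder}
\|F(u)\|_N=\|u\|_S^{p+1}\qquad\text{and}\qquad\|F(u)\|_{N_r}\leq\|u\|_{S_\infty}^p\|u\|_{S_r}.
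\end{equation}
Since $-\frac dq<\alpha<0$, Bernstein's inequality and scaling give
\begin{equation}\label{lowS}
\|u_{\leq K}\|_{S(I)}\lesssim(K^2|I|)^{\frac1q}K^{-\sigma}\|u_{\leq K}\|_{L^\infty_tL^2_x(I\times\R^d)}.
\end{equation}

For radial $f$ and $G$, and $\kappa\in\{0,\pm\delta\}$, Lemma~\ref{L:RS} and duality yield
\begin{gather}
\||x|^{\alpha+\kappa}e^{it\Delta}f\|_{L^q_{t,x}}\lesssim\|f\|_{\dot H^{s_c-\kappa}},\qquad\Bigl\|\int e^{-it\Delta}G\,dt\Bigr\|_{\dot H^{s_c-\kappa}}\lesssim\||x|^{\beta+\kappa}G\|_{L^\rho_{t,x}},\label{str}\\
\|e^{it\Delta}f\|_X\lesssim\|f\|_{\dot H^{\delta-\frac12}},\qquad\Bigl\|\int e^{-it\Delta}G\,dt\Bigr\|_{\dot H^{\frac12-\delta}}\lesssim\|G\|_{X^*}.\label{smooth}
\end{gather}
Choosing the favorable sign of $\kappa=\pm\delta$ in \eqref{str}, we also obtain
\begin{equation}\label{besov}
\||x|^\alpha e^{it\Delta}f_M\|_{L^q(\R\times\Omega_R)}\lesssim\min\{MR,\tfrac1{MR}\}^\delta M^{-\sigma}\|f_M\|_{L^2}.
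\end{equation}

Finally, we measure the size of a function at frequency scale $K$ by
\[
\|f\|_{(K)}:=K^{-\sigma}\bigl\|\langle\xi/K\rangle^{\delta-\frac12}\widehat f(\xi)\bigr\|_{L^2}.
\]
Thus $\|u(t)\|_{(K)}=\|u^K(K^2t)\|_{(1)}$. As $0<\sigma<\frac12-\delta$, we have
\begin{equation}\label{sumK}
\sum_K\|f\|_{(K)}^2\sim\|f\|_{\hsc}^2.
\end{equation}

\subsection{A Morawetz inequality}

Write $W(z):=|\nabla z|+\jx^{-1}|z|$. The following form of the Lin--Strauss inequality \cite{LS} uses the weight from \cite{TVZ}. It is the only place where the defocusing sign matters.

\begin{lemma}\label{L:Mor}
Let $\nu\in\{0,1\}$ and let $I$ be compact. Suppose that $z:I\to H^k$ is absolutely continuous for every $k$ and that $(i\partial_t+\Delta)z=\nu F(z)+H$. Then
\[
\|W(z)\|_{X(I)}^2\lesssim\|z\|_{L^\infty_tH^1_x}^2+\int_I\int_{\R^d}|H|\,W(z)\,dx\,dt.
\]
\end{lemma}

\begin{proof}
Let $a=\jx-\lambda\jx^b$, where $b=1-2\delta$ and $\lambda>0$ is small. Then $|\nabla a|\lesssim1$ and $|\Delta a|\lesssim\jx^{-1}$. The Hessian of $a$ has eigenvalues $\partial_ra/|x|\gtrsim\jx^{-1}$ and
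\[
\partial_r^2a=\jx^{-3}+\lambda b(1-b)\jx^{b-2}-\lambda b(2-b)\jx^{b-4}\gtrsim\jx^{-1-2\delta}.
\]
In particular, $\Delta a>0$. Next,
\begin{align*}
-\Delta^2\jx&=(d-1)(d-3)\jx^{-3}+6(d-3)\jx^{-5}+15\jx^{-7},\\
\Delta^2\jx^b&=b(b-2)\bigl[(b+d-2)(b+d-4)\jx^{b-4}\\
&\qquad\qquad-2(b-4)(b+d-4)\jx^{b-6}+(b-4)(b-6)\jx^{b-8}\bigr].
\end{align*}
If $d\geq4$, the term $(d-1)(d-3)\jx^{-3}$ dominates $\lambda\Delta^2\jx^b$. If $d=3$, the first two terms of $\Delta^2\jx^b$ are positive, and $\lambda$ times the third is absorbed by $15\jx^{-7}$. In both cases, $-\Delta^2a\gtrsim\jx^{-3-2\delta}$. The lemma follows by integrating in time the identity
\begin{align*}
\frac d{dt}\,2\im\int\bar z\,\nabla a\cdot\nabla z\,dx&=\int4a_{jk}\re(\partial_j\bar z\,\partial_kz)-\Delta^2a\,|z|^2+\tfrac{2p\nu}{p+2}\Delta a\,|z|^{p+2}\,dx\\
&\quad+2\re\int\bar H\,(2\nabla a\cdot\nabla z+\Delta a\,z)\,dx.\qedhere
\end{align*}
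\end{proof}

\subsection{Inhomogeneous estimates}

Given $t_0\in I$, put $\D G(t):=\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds$. We use the Christ--Kiselev lemma \cite{CK}: an integral operator bounded from $L^a_tB_1$ to $L^b_tB_2$, with $a<b$ and $B_1,B_2$ Banach spaces, remains bounded when its kernel is restricted to $s<t$ or to $s>t$.

\begin{lemma}\label{L:inhom}
Let $I$ be compact and $r\in\{q,\infty\}$. For radial $G\in N(I)$,
\begin{equation}\label{inhom1}
\|\D G\|_{S_r}+\|P_{>1}\D G\|_{S_r}\lesssim\|G\|_{N_r}\qquad\text{and}\qquad\|P_{>1}\D G\|_X\lesssim\|G\|_{N_\infty}.
\end{equation}
For radial $G\in X^*(I)$,
\begin{equation}\label{inhom2}
\|P_{>1}\D G\|_S+\|P_{>1}\D G\|_X\lesssim\|G\|_{X^*}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi\in\{1,P_{>1}\}$ and $\kappa=\pm\delta$. By \eqref{d1}, $P_{>1}$ maps $\dot H^{s_c-\kappa}$ into $\dot H^{\delta-\frac12}$. Hence \eqref{str}, \eqref{smooth}, and the Christ--Kiselev lemma give
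\[
\||x|^{\alpha+\kappa}\Pi\D G\|_{L^q_{t,x}}+\|P_{>1}\D G\|_X\lesssim\||x|^{\beta+\kappa}G\|_{L^\rho_{t,x}}.
\]
Apply this to $G'=1_{\Omega_{R'}}G$, with the favorable sign of $\kappa$. We find
\begin{align*}
\||x|^\alpha\Pi\D G'\|_{L^q(I\times\Omega_R)}&\lesssim\min\{\tfrac R{R'},\tfrac{R'}R\}^\delta\|G'\|_N,\\
\|P_{>1}\D G'\|_X&\lesssim\min\{R',\tfrac1{R'}\}^\delta\|G'\|_N.
\end{align*}
Summing in $R'$, with Young's inequality, proves \eqref{inhom1}.

The $S$ bound in \eqref{inhom2} follows from \eqref{str}, \eqref{smooth}, and the Christ--Kiselev lemma, since $P_{>1}$ maps $\dot H^{\frac12-\delta}$ into $\hsc$. For the $X$ bound we may assume $G\in C_c^\infty$. Let $z_j=\Delta^{-1}\partial_jP_{>1}\D G$. By \eqref{smooth}, $\|z_j\|_{L^\infty_tH^1_x}\lesssim\|G\|_{X^*}$. Moreover, $H_j=(i\partial_t+\Delta)z_j=i\Delta^{-1}\partial_jP_{>1}G$ obeys $\|H_j\|_{X^*}\lesssim\|G\|_{X^*}$. Lemma~\ref{L:Mor} with $\nu=0$ then gives $\|W(z_j)\|_X\lesssim\|G\|_{X^*}$. This suffices, because $P_{>1}\D G=\sum_j\partial_jz_j$.
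\end{proof}

\subsection{Local well-posedness}

\begin{definition}\label{D:solution}
A radial function $u:I\times\R^d\to\C$ is a \emph{solution} if $u\in C(J;\hsc)\cap S(J)$ for all compact $J\subset I$, and $u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\D F(u)(t)$ for all $t_0,t\in I$.
\end{definition}

Every exponent obeying \eqref{q} is among those allowed in \cite[Section~2.4]{KMMV}. By the Strichartz estimates given there, the class of solutions does not depend on which allowed exponent is used.

\begin{theorem}[{\cite[Section~2.5]{KMMV}}]\label{T:LWP}
Each radial $u_0\in\hsc$ generates a unique maximal-lifespan solution $u:I_{\max}\times\R^d\to\C$. If $\|u\|_{S([0,\sup I_{\max}))}<\infty$, then $\sup I_{\max}=\infty$ and $u$ scatters forward in time. The analogous statement holds backward in time.
\end{theorem}

Smallness in $S_\infty$ is enough to control the scattering norm.

\begin{lemma}\label{L:persist}
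If $u$ is a solution and $\|u\|_{S_\infty(I)}$ is sufficiently small, then $\|u\|_{S(I)}\lesssim\|u(t_0)\|_{\hsc}$ for every $t_0\in I$.
\end{lemma}

\begin{proof}
On compact subintervals containing $t_0$, the estimates \eqref{str}, \eqref{inhom1}, and \eqref{holder} give $\|u\|_S\lesssim\|u(t_0)\|_{\hsc}+\|u\|_{S_\infty}^p\|u\|_S$. The last term is finite and can be absorbed.
\end{proof}

\section{Almost conservation of mass}\label{S:AC}

For a solution $u$ on $I$, define
\[
Y_1(u,I):=\|u_{\leq1}\|_{L^\infty_tL^2_x(I\times\R^d)}+\|W(u_{\leq1})\|_{X(I)}+\|u_{>1}\|_{X(I)}
\]
and $Y_K(u,I):=Y_1(u^K,K^2I)$. All our theorems rest on the next proposition, whose constants do not depend on the length of $I$.

\begin{proposition}\label{P:key}
There exists $\eta_0>0$ with the following property. Let $u$ be a solution on $I$, let $t_0\in I$ and $K\in2^\Z$, and put $\eps=\|u(t_0)\|_{(K)}$.

\noindent{\rm(a)} If $\eps+\|u_{>K}\|_{S_\infty(I)}\leq\eta_0$, then $Y_K(u,I)\lesssim\eps+\|u_{>K}\|_{S_\infty(I)}^{p+1}$.

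\noindent{\rm(b)} Let $r\in\{q,\infty\}$ and $\ell=\|e^{i(t-t_0)\Delta}u_{>K}(t_0)\|_{S_r(I)}$. If $\eps+\ell\leq\eta_0$, then
\[
Y_K(u,I)+\|u_{>K}\|_{S_r(I)}\lesssim\eps+\ell.
\]
\end{proposition}

By scaling and monotone convergence, we may assume that $K=1$ and that $I$ is compact. For the rest of this section, we write
\[
w=u_{\leq1},\qquad v=u_{>1},\qquad Y=Y_1(u,I),\qquad h_r=\|v\|_{S_r(I)},\qquad h=h_\infty.
\]
These quantities are finite. Indeed, $w\in C(I;H^k)$ for every $k$, so $v\in S(I)$ by \eqref{lowS}. Also, $v\in X(I)$ by \eqref{smooth} and \eqref{inhom1}.

We also need regularity in time. For $f$ as in Lemma~\ref{L:RB}, the pointwise bound and \eqref{d3} give $\||x|^{-\beta}f\|_{L^{\rho'}}\lesssim\|f\|_{L^2}$. By duality, $P_{\leq2}F(u)\in L^\rho_tL^2_x$. Hence $u_{\leq2}$ and $w$ are absolutely continuous with values in every $H^k$. This justifies the differentiations below.

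By Lemma~\ref{L:RB} and \eqref{d1},
\begin{equation}\label{pointwise}
|w|+W(w)\lesssim Y\jx^{-\frac{d-1}2}\qquad\text{and}\qquad|w|^p\lesssim Y^p\jx^{-1-2\delta}.
\end{equation}
Define the radial functions
\[
G_0=P_{>1/2}F(w),\qquad G_1=1_{|v|\leq|w|}[F(u)-F(w)],\qquad G_2=1_{|v|>|w|}[F(u)-F(w)].
\]
We have $|\nabla F(w)|\lesssim|w|^p|\nabla w|$, $|G_1|\lesssim|w|^p|v|$, and $|G_2|\lesssim|v|^{p+1}$. Thus \eqref{pointwise}, \eqref{WB}, and \eqref{holder} yield
\begin{equation}\label{G}
\|\nabla F(w)\|_{X^*}+\|G_0\|_{X^*}+\|G_1\|_{X^*}\lesssim Y^{p+1}\qquad\text{and}\qquad\|G_2\|_{N_r}\lesssim h^ph_r.
\end{equation}

\begin{lemma}[High frequencies]\label{L:high}
We have
\[
\|v\|_X\lesssim\eps+(Y+h)^{p+1}\qquad\text{and}\qquad h_r\lesssim\ell+Y^{p+1}+h^ph_r.
\]
\end{lemma}

\begin{proof}
As $P_{>1}F(u)=P_{>1}(G_0+G_1+G_2)$, this follows from the Duhamel formula, \eqref{smooth}, Lemma~\ref{L:inhom}, and \eqref{G}.
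\end{proof}

\begin{lemma}[Low-frequency Morawetz estimate]\label{L:low}
We have
\[
\|W(w)\|_X^2\lesssim\|w\|_{L^\infty_tL^2_x}^2+Y(Y+h)^{p+1}.
\]
\end{lemma}

\begin{proof}
The function $w$ solves $(i\partial_t+\Delta)w=F(w)+H$ with
\[
H=P_{\leq1}G_1-P_{>1}G_0+P_{\leq1}G_2.
\]
We apply Lemma~\ref{L:Mor} with $\nu=1$. By \eqref{G}, the first two terms of $H$ contribute $O(Y^{p+2})$ to $\iint|H|W(w)$.

For the third term, let $\widetilde W$ be the convolution of $W(w)$ with the modulus of the kernel of $P_{\leq1}$. Then $\|\widetilde W\|_X\lesssim Y$ and $\widetilde W\lesssim Y\jx^{-\frac{d-1}2}$. Interpolating between these bounds on each annulus, we get
\[
\||x|^{-\beta}\widetilde W\|_{L^{\rho'}(I\times\Omega_R)}\lesssim YR^{-\beta}\langle R\rangle^{-\frac{d-1}2+\frac{d+2\delta}{\rho'}}.
\]
By \eqref{d3}, the right-hand side is summable in $R$. Therefore
\[
\iint|P_{\leq1}G_2|\,W(w)\leq\iint|G_2|\,\widetilde W\lesssim\|G_2\|_{N_\infty}Y\lesssim h^{p+1}Y.\qedhere
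\]
\end{proof}

\begin{lemma}[Mass increment]\label{L:mass}
We have $\|w\|_{L^\infty_tL^2_x}^2\lesssim\eps^2+Y(Y+h)^{p+1}$.
\end{lemma}

\begin{proof}
Let $m(t)=\int\varphi(\xi)|\widehat u(t,\xi)|^2\,d\xi$. Then $\|w(t)\|_{L^2}^2\leq m(t)$ and $m(t_0)\lesssim\eps^2$. Since $u=w+v$,
\[
\tfrac12m'=\im\int F(u)\bar w\,dx=\int|u|^p\im(v\bar w)\,dx=\im\int v\,\overline{F(w)}\,dx+\int\mathcal R\,dx,
\]
where $\mathcal R=(|u|^p-|w|^p)\im(v\bar w)$. Because $P_{\leq1/2}v=0$, we may replace $F(w)$ by $G_0$ in the first integral on the right. Its contribution to $\int_I|m'|$ is then at most $\|v\|_X\|G_0\|_{X^*}\lesssim Y^{p+2}$.

Where $|v|\leq\frac12|w|$, the mean value theorem gives $|\mathcal R|\lesssim|w|^p|v|^2$. Elsewhere, $|\mathcal R|\lesssim|v|^{p+1}|w|$, and this is again $O(|w|^p|v|^2)$ if $p\leq1$. By \eqref{pointwise},
\[
\iint|w|^p|v|^2\lesssim Y^p\|v\|_X^2\leq Y^{p+2}.
\]
This completes the proof when $p\leq1$.

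If $p>1$, then $d=3$, and it remains to bound $\iint|v|^{p+1}|w|$. In this case $\frac32+\sigma=\frac2p$, so \eqref{q} gives $q>p(p+1)>2p$. Hence $-q\alpha=5-\frac{2q}p\in(0,1)$. Write $p+1=2(1-\theta)+q\theta$ with $\theta\in(0,1)$. We require $\delta$ to be so small that
\begin{equation}\label{d4}
(1+2\delta)(1-\theta)-q\alpha\theta<1.
\end{equation}
By \eqref{pointwise} and H\"older's inequality on each annulus,
\begin{align*}
\iint|v|^{p+1}|w|&\lesssim Y\|v\|_X^{2(1-\theta)}h^{q\theta}\sum_R\langle R\rangle^{-1+(1+2\delta)(1-\theta)}R^{-q\alpha\theta}\\
&\lesssim Y(Y+h)^{p+1}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
The three lemmas give $Y^2\lesssim\eps^2+\eps Y+Y(Y+h)^{p+1}$. Thus
\[
Y\lesssim\eps+(Y+h)^{p+1}\qquad\text{and}\qquad h_r\lesssim\ell+(Y+h_r)^{p+1}.
\]
The same inequalities hold on every subinterval containing $t_0$. The quantities $Y$ and $h_r$ depend continuously on the endpoints of that subinterval. When it reduces to $\{t_0\}$, we have $Y\lesssim\eps$ and $h_r=0$. A continuity argument applied to the first inequality proves (a). Applied to the sum of the two, it proves (b).
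\end{proof}

\section{Global existence}\label{S:GE}

\begin{proof}[Proof of Theorem~\ref{T:main}(i)]
By \eqref{sumK} and \eqref{str}, for large $K$ we have
\[
\|u_0\|_{(K)}+\|e^{it\Delta}P_{>K}u_0\|_{S(\R)}\leq\eta_0.
\]
Rescale so that $K=1$, and use the notation of Section~\ref{S:AC}. Proposition~\ref{P:key}(b) with $r=q$ gives
\[
Y_1(u,I_{\max})+\|v\|_{S(I_{\max})}\lesssim1.
\]
Together with \eqref{lowS}, this shows that $\|u\|_{S(J)}\lesssim1+|J|^{\frac1q}$ for every bounded interval $J\subset I_{\max}$. By Theorem~\ref{T:LWP}, $I_{\max}=\R$.

For any $K$, we may now write
\[
P_{>K}F(u)=P_{>K}\bigl[P_{>K/2}F(w)+G_1+G_2\bigr].
\]
By \eqref{G} and \eqref{WB}, the first two terms in brackets lie in $X^*(\R)$. The third lies in $N(\R)$, since $v\in S(\R)$. The dual estimates in \eqref{str} and \eqref{smooth} therefore show that $P_{>K}e^{-it\Delta}u(t)$ is bounded in $\hsc$ and converges there as $t\to\pm\infty$.

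Taking $K=1$ and recalling that $w\in L^\infty_tL^2_x$, we see that $u$ is bounded in $H^{s_c}$. Since $K$ is arbitrary, $e^{-it\Delta}u(t)$ has weak limits $u_\pm$ in $H^{s_c}$, and these obey \eqref{radiation}.
\end{proof}

\section{Scattering}\label{S:scatter}

In this section we prove Theorem~\ref{T:criterion}. Its case $r=2$, together with time reversal, gives Theorem~\ref{T:main}(ii).

\begin{proof}[Proof of Theorem~\ref{T:criterion}]
We start with the last assertion. Note that
\[
K^{-\sigma}\|\widehat u(t)\|_{L^2(|\xi|\leq K)}\leq\sum_{M\leq K}(\tfrac MK)^\sigma M^{-\sigma}\|u_M(t)\|_{L^2}.
\]
By Young's inequality and Fatou's lemma,
\[
\|K^{-\sigma}\mu(K)\|_{\ell^r_K}\lesssim\liminf_{t\to\infty}\|u(t)\|_{\dot B^{s_c}_{2,r}}.
\]
If the right-hand side is finite and $r<\infty$, then $K^{-\sigma}\mu(K)\to0$ as $K\to0$. So it suffices to prove the first assertion.

Choose $K_1$ so that $\mu(K)\leq\eta_*K^\sigma$ for all $K\leq2K_1$. Let $u_+$ be the weak limit found in Section~\ref{S:GE}. By weak lower semicontinuity,
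\begin{equation}\label{u+}
\|P_Mu_+\|_{L^2}\leq\mu(2M)\lesssim\eta_*M^\sigma\qquad\text{for }M\leq K_1.
\end{equation}
The function $g=P_{>K_1}u_+$ belongs to $\hsc$, so we may fix $T>0$ with
\[
\|e^{it\Delta}g\|_{S([T,\infty))}\leq\eta_*.
\]

Let $K<K_1$ be so small that $\|g\|_{(K)}\leq\eta_*$; see \eqref{sumK}. We have
\[
P_{>K}u_+=g+\sum_{K<M\leq K_1}P_Mu_+.
\]
For $M$ in this sum, \eqref{u+} gives $\|P_Mu_+\|_{(K)}\lesssim\eta_*(K/M)^{\frac12-\delta-\sigma}$. Using also \eqref{besov}, we obtain
\[
\|P_{>K}u_+\|_{(K)}+\|e^{it\Delta}P_{>K}u_+\|_{S_\infty([T,\infty))}\lesssim\eta_*,
\]
uniformly in $K$. By the definition of $\mu$ and \eqref{radiation}, there is a time $t_0=t_0(K)>T$ such that
\[
K^{-\sigma}\|\widehat u(t_0)\|_{L^2(|\xi|\leq2K)}+\bigl\|P_{>K}\bigl(e^{-it_0\Delta}u(t_0)-u_+\bigr)\bigr\|_{\hsc}\lesssim\eta_*.
\]
Combining the last two displays with \eqref{str} and \eqref{sumK}, we find
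\[
\|u(t_0)\|_{(K)}+\|e^{i(t-t_0)\Delta}u_{>K}(t_0)\|_{S_\infty([T,\infty))}\lesssim\eta_*.
\]
If $\eta_*$ is small, Proposition~\ref{P:key}(b) applies on $[T,\infty)$ with $r=\infty$. It yields
\[
\|u_{>K}\|_{S_\infty([T,\infty))}\lesssim\eta_*.
\]

Although $t_0$ depends on $K$, neither $T$ nor the implicit constant does. By \eqref{lowS}, $u_{\leq K}\to0$ in $S(J)$ as $K\to0$, for every compact $J$. Hence $\|u\|_{S_\infty([T,\infty))}\lesssim\eta_*$. For $\eta_*$ small, Lemma~\ref{L:persist} gives $u\in S([T,\infty))$, and so $u$ scatters by Theorem~\ref{T:LWP}.
\end{proof}

\section{Quantitative bounds}\label{S:quant}

\subsection{The bound on the scattering norm}

For a solution $u$ and a compact interval $I$, define the scale-invariant quantity
\[
E(M,I):=\bigl\|\max\{M|x|,\tfrac1{M|x|}\}^\delta|x|^\alpha u_M\bigr\|_{L^q(I\times\R^d)}.
\]
The extra weight allows us to sum in $M$ on each annulus, so that
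\begin{equation}\label{E1}
\|u_{>K}\|_{S_\infty(I)}\lesssim\sup_{M>K}E(M,I)\qquad\text{and}\qquad\|u\|_{S_\infty(I)}\lesssim\sup_ME(M,I).
\end{equation}

\begin{lemma}\label{L:E}
There is a constant $C$ such that
\begin{equation}\label{E2}
E(M,I)\lesssim(K/M)^C\,Y_K(u,I)\qquad\text{whenever }K\geq2M.
\end{equation}
Moreover, $E(M,I)\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Rescale so that $M=1$, and let $f=P_1u$. By the definition of $Y_K$,
\[
B:=\|u_{\leq K}\|_{L^\infty_tL^2_x}+\|\nabla u_{\leq K}\|_X\lesssim K^CY_K(u,I).
\]
We have $f=\sum_jk_j*\partial_ju_{\leq K}$ for fixed Schwartz functions $k_j$. Together with Lemma~\ref{L:RB}, this gives
\[
\|f\|_X+\|f\|_{L^2_tL^\infty_x(|x|\leq1)}\lesssim B\qquad\text{and}\qquad|f|\lesssim B\jx^{-\frac{d-1}2}.
\]
On $\{|x|\leq1\}$, we thus have $\|f\|_{L^q_tL^\infty_x}\lesssim B$, and $|x|^{\alpha-\delta}$ is in $L^q$ by \eqref{d2}. On $\{|x|>1\}$, \eqref{d2} gives
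\[
|x|^{q(\alpha+\delta)}|f|^q\lesssim B^{q-2}\jx^{-1-2\delta}|f|^2.
\]
This proves \eqref{E2}.

Since $-d<q\alpha<0$, the function $|x|^{q\alpha}$ is an $A_q$ weight \cite[Chapter~V]{Stein}. Hence $u_{>K}\to0$ in $S(I)$ as $K\to\infty$. By \eqref{sumK} and Proposition~\ref{P:key}(a), $Y_K(u,I)\to0$. Now take $K=2M$ in \eqref{E2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quant}(i)]
We may assume that $I$ is compact. Let $\eta>0$ be a small constant. Call a subinterval $J$ \emph{active} if $E(M,J)>\eta$ for some $M$, and let $M(J)$ be the largest such $M$. If $J$ is not active, then \eqref{E1} and Lemma~\ref{L:persist} give $\|u\|_{S(J)}\lesssim A$. It therefore suffices to divide $I$ into at most $e^{CA^2}$ inactive intervals.

Say that $K$ is \emph{occupied} at time $t$ if $\|u(t)\|_{(K)}>\eta^{p+1}$. By \eqref{sumK}, at most $O(A^2)$ frequencies are occupied at any time in $I$.

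Let $J$ be active. Suppose that some $K\geq2M(J)$ is unoccupied at some time in $J$. By \eqref{E1}, $\|u_{>K}\|_{S_\infty(J)}\lesssim\eta$. Proposition~\ref{P:key}(a) and \eqref{E2} then give
\begin{equation}\label{gap}
E(M,J)\lesssim(K/M)^C\eta^{p+1}\qquad\text{for all }M\leq K/2.
\end{equation}
For small $\eta$, this is impossible when $K=2M(J)$, because $E(M(J),J)>\eta$. Hence there is a largest integer $m=m(J)\geq1$ such that the frequencies
\[
2M(J),\ 4M(J),\ \dots,\ 2^mM(J)
\]
are occupied at all times in $J$. We may apply \eqref{gap} with $K=2^{m+1}M(J)$ to get
\[
\sum_{2^{-m}M(J)<M\leq M(J)}E(M,J)^q\leq2^{C_1m}\eta^q
\]
for some integer $C_1$. The left-hand side is additive in $J$ and continuous in its endpoints. So we can divide $J$ into at most $2^{C_1m}$ intervals, on each of which this sum is at most $\eta^q$. Each such \emph{child} $J'$ is either inactive or obeys $M(J')\leq2^{-m}M(J)$.

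Starting from $I$, we divide every active interval in this way. Consider a chain $J_1\supset\dots\supset J_k$ of active intervals, each a child of the previous one. Write $M(J_i)=2^{n_i}$ and $m_i=m(J_i)$. At any time in $J_k$, the frequency $2^n$ is occupied for every integer $n$ in
\[
U=\bigcup_i(n_i,n_i+m_i].
\]
Thus $U$ has length $O(A^2)$. On the other hand, the intervals $(n_i-m_i,n_i]$ are disjoint, since $n_{i+1}\leq n_i-m_i$. If $(n_i,n_i+m_i]$ lies in the component $(a,b]$ of $U$, then $(n_i-m_i,n_i]\subset(2a-b,b]$. Consequently,
\[
m_1+\dots+m_k\leq2|U|\leq C_2A^2.
\]
As every $m_i\geq1$, the process terminates. By induction from the last generation upward, it produces at most $2^{C_1C_2A^2}$ intervals, all inactive.
\end{proof}

\subsection{Growth of non-scattering solutions}

We first show that a forcing term has little effect long after it is switched off.

\begin{lemma}\label{L:decay}
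There exists $c>0$ such that for radial $G$, $T>0$, and $\Lambda\geq2$,
\[
\Bigl\|\int_0^Te^{i(t-s)\Delta}G(s)\,ds\Bigr\|_{S([\Lambda T,\infty))}\lesssim\Lambda^{-c}\|G\|_{N([0,T])}.
\]
\end{lemma}

\begin{proof}
By scaling, take $T=1$, and denote the integral by $\mathcal TG$. The dispersive estimate gives
\[
\|\mathcal TG\|_{L^\infty([\Lambda,\infty)\times\R^d)}\lesssim\Lambda^{-\frac d2}\|G\|_{L^1([0,1]\times\R^d)}.
\]
For small $\theta>0$, put
\[
q_1=(1-\theta)q,\quad r_1=(1-\theta)\rho',\quad\alpha_1=\tfrac\alpha{1-\theta},\quad\beta_1=\tfrac\beta{1-\theta},\quad\tfrac2{a_1}=\tfrac2{r_1}-\tfrac{d\theta}{1-\theta}.
\]
Lemma~\ref{L:RS} applies with $(a,r,b)=(q_1,q_1,\alpha_1)$ and with $(a,r,b)=(a_1,r_1,-\beta_1)$. Since $\frac{d+2}q+\alpha+\frac{d+2}{\rho'}-\beta=d$, the two values of $s$ add up to zero. Composing the first estimate with the dual of the second, and then using H\"older's inequality on $[0,1]$, we get
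\[
\||x|^{\alpha_1}\mathcal TG\|_{L^{q_1}_{t,x}}\lesssim\||x|^{\beta_1}G\|_{L^{r_1'}_xL^{a_1'}_t}\leq\||x|^{\beta_1}G\|_{L^{r_1'}_{t,x}}.
\]
After composing $\mathcal T$ with spherical averaging, both bounds hold for all $G$. Complex interpolation of weighted Lebesgue spaces proves the lemma with $c=\frac{d\theta}2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:quant}(ii)]
Let $b(T)=\|u\|_{S([0,T])}^q$. Fix a small $\eta>0$, and choose $T_0\geq1$ with $\|e^{it\Delta}u_0\|_{S([T_0,\infty))}\leq\eta$. For $T\geq T_0$, set $\Lambda(T)=(2+b(T))^{C_3}$, where $C_3$ is large. By Lemma~\ref{L:decay} and \eqref{holder}, the part of the Duhamel integral over $[0,T]$ has norm at most $\eta$ in $S([\Lambda(T)T,\infty))$.

Suppose that $\|u\|_{S([T,\Lambda(T)T])}\leq\eta$. Then on every interval $J=[\Lambda(T)T,T']$,
\[
\|u\|_{S(J)}\leq2\eta+C\eta^{p+1}+C\|u\|_{S(J)}^{p+1}.
\]
By continuity, $\|u\|_{S(J)}\lesssim\eta$ for all $T'$. Thus $u$ scatters, contrary to assumption. We conclude that
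\[
b(\Lambda(T)T)\geq b(T)+\eta^q\qquad\text{for all }T\geq T_0.
\]

Define $T_{j+1}=\Lambda(T_j)T_j$. If $T_j\leq T<T_{j+1}$, then $j\leq\eta^{-q}b(T)$, and therefore
\[
\log T\leq\log T_0+(j+1)\log\Lambda(T)\leq\log T_0+C(1+b(T))^2.
\]
By part (i), $1+b(T)\lesssim e^{CA(T)^2}$, where $A(T)=\sup_{0\leq t\leq T}\|u(t)\|_{\hsc}$. Hence $\log\log T\lesssim1+A(T)^2$ for large $T$, which is the claim.
\end{proof}

\end{document}
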